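\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Pf}{Pf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theorem0}{Theorem}
\theoremstyle{definition}
\newtheorem{example0}[theorem0]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spheres as links of non-complete intersections]
{Spheres as links of singularities which are not complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{link, homotopy sphere, Gorenstein singularity, spinor variety}
\subjclass{32S50, 14B05, 14M10, 14M17}

\begin{abstract}
Brieskorn and Hamm found isolated complete intersection singularities of every dimension $n\geq3$ whose links are homeomorphic to spheres. We show that a normal singularity with this property need not be a complete intersection, by writing down infinitely many Gorenstein examples of dimension $5$ and of dimension $3$. They are cut out of the cones over the spinor tenfold and the Grassmannian $G(2,5)$. The proof rests on linear sections of these varieties whose primitive homology is absorbed by a single singular point, of type $A_{11}$ and $A_4$ respectively.
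\end{abstract}

\maketitle

\section*{Introduction}

Consider a normal isolated complex singularity $(X,0)$ of dimension $n$, and denote its link by $\Sigma$. Near $0$ the space $X$ is a cone over $\Sigma$, so it is a topological manifold when $\Sigma$ is homeomorphic to $S^{2n-1}$. For $n=2$ this forces $X$ to be smooth, by Mumford \cite{mum}. In higher dimensions it does not.

\begin{example0}\label{ex:br}
Take an even integer $m\geq2$ and coprime integers $d\geq 2$, $k\geq1$. The hypersurface
\[
z_1^2+\dots+z_m^2+s^d=t^k
\]
has dimension $m+1$ and simply connected link. The characteristic polynomial of its monodromy is
\[
\Delta(\lambda)=\frac{(\lambda^{dk}-1)(\lambda-1)}{(\lambda^d-1)(\lambda^k-1)}.
\]
Since $\Delta(1)=1$, the link is homeomorphic to a sphere (\cite{br}, \cite[\S\S8--9]{mil}).
\end{example0}

Hamm \cite{hamm2} extended Brieskorn's examples to complete intersections. These are the natural place to look, because their links are automatically $(n-2)$-connected. This is a case of the following local Lefschetz theorem.

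\begin{theorem0}[Hamm \cite{hamm1}]\label{thm:hamm}
Let $(Y,0)$ be an isolated singularity of pure dimension $n+c$, and let $X\subset Y$ be defined by $c$ equations. Then the pair formed by the links of $Y$ and $X$ is $(n-1)$-connected.
\end{theorem0}

The question considered here is whether there are any other examples: \emph{must a normal isolated singularity whose link is a sphere be a complete intersection?} It belongs to the general problem of deciding what the link says about the local ring, which is surveyed in \cite{kol3}. The closest earlier results are the following.
\begin{enumerate}
\item For surfaces, one replaces the sphere by an integral homology sphere. Neumann and Wahl proposed that a Gorenstein singularity with such a link is a complete intersection of splice type; see \cite{nw}.
\item Luengo-Velasco, Melle-Hern\'andez and N\'emethi \cite{lmn} disproved this, using superisolated singularities with rational cuspidal tangent cone. Their links are not simply connected.
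\item For $n=3$, Koll\'ar \cite{kol1,kol2} obtained many weighted homogeneous singularities with link $S^5$, as cones over orbifold surfaces. They are described by Seifert data rather than by equations.
\end{enumerate}
For $n\geq4$, all the examples we know of in the literature are complete intersections.

We answer the question in the negative. For a skew $5\times5$ matrix $M=(x_{ij})$, put
\[
\Pf_i(M)=x_{ab}x_{ce}-x_{ac}x_{be}+x_{ae}x_{bc},
\]
where $a<b<c<e$ are the indices other than $i$. Skew matrices are displayed by their entries above the diagonal. The main result is in dimension $5$.

\begin{theorem0}\label{thm:five}
For $k\geq1$, let $\mathcal S_k\subset\C^{10}$, with coordinates $t,u,v,w,z,s,y_2,\dots,y_5$, be defined by the ten equations
\[
t\,y_i=\Pf_i(M),\qquad \sum_{j=1}^5(-1)^jx_{ij}y_j=0\qquad(1\leq i\leq5),
\]
where
\[
y_1=t^{k+1},\qquad
M=(x_{ij})=\begin{pmatrix}u&w&v&y_5\\&z&w&y_2\\&&s&v\\&&&u\end{pmatrix}.
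\]
Then $(\mathcal S_k,0)$ is an isolated Gorenstein terminal singularity of dimension $5$ and multiplicity $12$, which is not a complete intersection. If $k$ is prime to $6$, its link is homeomorphic to $S^9$.
\end{theorem0}

The same argument gives a simpler family in dimension $3$.

\begin{theorem0}\label{thm:three}
For $k\geq1$, let $\mathcal G_k\subset\C^6$, with coordinates $t,s,u,v,w,z$, be defined by the five Pfaffians of
\[
\begin{pmatrix}t&s&u&v\\&u&v&w\\&&w&t^{k+1}\\&&&z\end{pmatrix}.
\]
Then $(\mathcal G_k,0)$ is an isolated Gorenstein canonical singularity of dimension $3$ and multiplicity $5$, which is not a complete intersection. If $k$ is prime to $5$, its link is homeomorphic to $S^5$.
\end{theorem0}

In each family, different values of $k$ give non-isomorphic germs. The construction runs as follows:
\begin{itemize}
\item take a smooth projective variety $V$ of degree $d$, whose general hyperplane section has primitive homology of rank $d-1$;
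\item find a hyperplane section $\{h=0\}$ with a single singular point, of type $A_{d-1}$;
\item on the cone over $V$, subtract from $h$ a power of another linear form, so that the singularity becomes isolated;
\item blow up the origin. The result is a topological manifold by Example~\ref{ex:br}, and Poincar\'e duality computes the homology of the link.
\end{itemize}
The third step is the device of Iomdin and L\^e \cite{iom,le}, which also underlies Luengo's superisolated singularities \cite{lue}. The idea of choosing a tangent cone with the homology of a projective space is taken from \cite{lmn}. The threefold and the $A_4$ section used for Theorem~\ref{thm:three} appear in Furushima's work on compactifications of $\C^3$ \cite{fur}.

The topological argument is in \S\ref{sec:top}, and the required sections are found in \S\ref{sec:lin}. We do not settle the question in dimension $4$ or in dimensions $\geq6$; see Remark~\ref{rem:limit}.

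\section{The singularities \texorpdfstring{$X_k$}{Xk}}\label{sec:top}

Homology is taken with integer coefficients. Let $n\geq3$ be odd, and put $m=n-1$. Let $V\subset\PP^N$ be a smooth variety of dimension $n$ and degree $d\geq2$, with affine cone $Y$, and let $h,g$ be linear forms. Assume:
\begin{enumerate}[label=\rm(V\arabic*)]
\item\label{V1} $Y$ is Gorenstein, $V$ is simply connected, and $H_j(V)\to H_j(\PP^N)$ is an isomorphism for $j\leq m$.
\item\label{V2} A smooth hyperplane section of $V$ has middle Betti number $b_m=d$.
\item\label{V3} The section $H=V\cap\{h=0\}$ has exactly one singular point $p$. It is of type $A_{d-1}$, and $g(p)\neq0$.
\end{enumerate}
Thus the germ $f=h/g$ on $(V,p)$ equals $z_1^2+\dots+z_m^2+s^d$ in suitable coordinates. For $k\geq1$, define
\[
X_k=Y\cap\{h=g^{k+1}\}.
\]

\begin{theorem}\label{thm:general}
The germ $(X_k,0)$ is a normal Gorenstein isolated singularity of dimension $n$ and multiplicity $d$. If $k$ is prime to $d$, its link is homeomorphic to $S^{2n-1}$.
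\end{theorem}

We write $\eta$ for the hyperplane class and for all of its pull-backs. The \emph{degree} of a homology class $\alpha$ of dimension $2i$ is $\langle\eta^i,\alpha\rangle$.

\subsection{The homology of \texorpdfstring{$H$}{H}}
\mbox{}

\begin{proposition}\label{prop:H}
The odd homology of $H$ vanishes, and $H_{2i}(H)\cong\Z$ for $0\leq i\leq m$. Moreover:
\begin{enumerate}[label=\rm(H\arabic*)]
\item\label{H1} if $2i\leq m$, then $H^{2i}(H)$ is generated by $\eta^i$;
\item\label{H2} if $m<2i\leq 2m$, then $H_{2i}(H)$ is generated by $\eta^{m-i}\cap[H]$.
\end{enumerate}
\end{proposition}

\begin{proof}
For small $\epsilon\neq0$, the section $Z=V\cap\{h=\epsilon g\}$ is smooth. By \ref{V1} and the Lefschetz hyperplane theorem, $H_j(Z)\to H_j(\PP^N)$ is bijective for $j<m$ and surjective for $j=m$. Since $m$ is even, Poincar\'e duality shows that $Z$ has no odd homology, that $H_m(Z)$ is a unimodular lattice, and that $H_{2i}(Z)$ is generated by $\eta^{m-i}\cap[Z]$ for $2i>m$.

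Let $\gamma=\eta^{m/2}\cap[Z]\in H_m(Z)$. The degree map $H_m(Z)\to\Z$ is intersection with $\gamma$. It is onto, so $\gamma$ is a primitive vector; and $\gamma\cdot\gamma=d$. Hence the lattice $\gamma^\perp$ has discriminant $\pm d$. Its rank is $d-1$, by \ref{V2}.

Let $F\subset Z$ be the compact Milnor fibre of $f$ at $p$. Its reduced homology is concentrated in dimension $m$. As $m$ is even, $H_m(F)$ with its intersection form is, up to sign, the root lattice $A_{d-1}$, which also has rank $d-1$ and discriminant $\pm d$. The map $H_m(F)\to H_m(Z)$ preserves intersection numbers, so it is injective. Its image lies in $\gamma^\perp$, because $F$ lies in a small ball of $\PP^N$. Comparing ranks and discriminants, we get
\begin{equation}\label{eq:absorb}
H_m(F)\xrightarrow{\ \cong\ }\gamma^\perp .
\end{equation}

The specialization map $Z\to H$ identifies $H$ with $Z/F$ up to homotopy. It sends $[Z]$ to $[H]$ and is compatible with $\eta$. The exact sequence of the pair $(Z,F)$ gives $H_j(Z)\cong H_j(H)$ for $j\neq m,m+1$, together with
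\[
0\to H_{m+1}(H)\to H_m(F)\to H_m(Z)\to H_m(H)\to0 .
\]
By \eqref{eq:absorb}, $H_{m+1}(H)=0$ and the degree is an isomorphism $H_m(H)\to\Z$. This proves the first assertion and \ref{H2}. The degree is now an isomorphism $H_{2i}(H)\to\Z$ for all $2i\leq m$, which gives \ref{H1}.
\end{proof}

\subsection{The blow-up}
\mbox{}

\begin{proposition}\label{prop:blowup}
The variety $X_k$ is normal and Gorenstein, and is smooth off the origin. Let $\pi:\widetilde X\to X_k$ be the blow-up of the origin.
\begin{enumerate}[label=\rm(B\arabic*)]
\item\label{B1} The exceptional divisor is $H$, and $c_1(\mathcal O_{\widetilde X}(H))=-\eta$.
\item\label{B2} $\widetilde X$ is smooth away from $p$. At $p$ it is the hypersurface of Example~\ref{ex:br}, for the given $d$ and $k$ (not necessarily coprime).
\end{enumerate}
In particular $(X_k,0)$ has multiplicity $d$, and its analytic type determines $k$.
\end{proposition}

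\begin{proof}
Put $\phi=h-g^{k+1}$, a function on $Y$, and let $x\in X_k\setminus\{0\}$. The derivative of $\phi$ at $x$ along the Euler vector field is
\[
h(x)-(k+1)g(x)^{k+1}=-k\,g(x)^{k+1}.
\]
So $d\phi\neq0$ at $x$ if $g(x)\neq0$. If $g(x)=0$, then $h(x)=0$, the point $x$ lies over $H\setminus\{p\}$, and $d\phi=dh\neq0$ at $x$. Thus $X_k\setminus\{0\}$ is smooth. Being a Cartier divisor on $Y$, $X_k$ is Gorenstein, and it is normal by Serre's criterion.

The blow-up of $Y$ at the origin is the total space of $\mathcal O_V(-1)$. Over the open subset of $V$ where a linear form $\lambda$ does not vanish, $t=\lambda$ is a fibre coordinate, and
\[
\phi=t\cdot\left(\frac h\lambda-t^k\Bigl(\frac g\lambda\Bigr)^{k+1}\right).
\]
The second factor defines $\widetilde X$, and its restriction to the zero section defines $H$. This gives \ref{B1}, and shows that $\widetilde X$ is smooth along $H\setminus\{p\}$. Near $p$ we take $\lambda=g$, and the equation becomes $f=t^k$. This gives \ref{B2}.

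The multiplicity is the degree of the exceptional divisor $H\subset\PP^N$, which is $d$. The Milnor number of $(\widetilde X,p)$ is $(d-1)(k-1)$, so $k$ is determined by the germ $(X_k,0)$.
\end{proof}

\begin{lemma}\label{lem:can}
Suppose that $\omega_H\cong\mathcal O_H(-r)$. Then $X_k$ is canonical if $r\geq1$, and terminal if $r\geq2$.
\end{lemma}

\begin{proof}
Write $K_{\widetilde X}=\pi^*K_{X_k}+aH$. Adjunction and \ref{B1} give $a=r-1$. The variety $\widetilde X$ is canonical, since in the equation at $p$ the reciprocals of the exponents add up to more than $1$. A divisor over the origin has its centre inside the Cartier divisor $H$, so its discrepancy over $X_k$ is at least $r-1$.
\end{proof}

\subsection{The link}
\mbox{}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Only the assertion about the link $\Sigma$ remains. Assume that $k$ is prime to $d$. Let $B$ be a small closed ball around the origin, and put $U=\pi^{-1}(X_k\cap B)$. Then $U$ deformation retracts onto $H$. By \ref{B2} and Example~\ref{ex:br}, $U$ is a compact oriented topological manifold of dimension $2m+2$, with boundary $\Sigma$. Consider the maps
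\[
\theta_q:H_q(U)\longrightarrow H_q(U,\Sigma)\cong H^{2m+2-q}(U).
\]
We claim that $\theta_q$ is an isomorphism for $1\leq q\leq2m+1$. For odd $q$ both groups vanish, by Proposition~\ref{prop:H}.

First, $\theta_{2m}([H])=-\eta$. Indeed, these classes agree on the complex manifold obtained by removing $p$ from the interior of $U$, by \ref{B1}; and removing a point from a manifold of dimension $\geq4$ does not change $H^2$. Since $\theta$ is compatible with products,
\[
\theta_{2i}\bigl(\eta^{m-i}\cap[H]\bigr)=-\eta^{m+1-i}.
\]
If $m/2<i\leq m$, then $1\leq m+1-i\leq m/2$. By \ref{H2} and \ref{H1}, $\theta_{2i}$ sends a generator to a generator. If $1\leq i\leq m/2$, then $\theta_{2i}$ is the transpose of $\theta_{2(m+1-i)}$, by the symmetry of the intersection pairing, so it is an isomorphism too. This proves the claim.

The exact sequence of $(U,\Sigma)$ now gives $H_q(\Sigma)=0$ for $1\leq q\leq2m$. As $X_k$ is normal, $\Sigma$ is connected, so it is a homology sphere.

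The link of $Y$ is a circle bundle over $V$ with Euler class $-\eta$. By \ref{V1}, $V$ is simply connected and $\pi_2(V)=H_2(V)$ contains a class of degree $1$. So this link is simply connected. Since $n-1\geq2$, Theorem~\ref{thm:hamm} shows that $\Sigma$ is simply connected as well. Thus $\Sigma$ is a smooth homotopy sphere of dimension $2n-1\geq5$, and it is homeomorphic to a sphere by Smale's theorem \cite{sma}.
\end{proof}

\section{Linear sections}\label{sec:lin}

\subsection{Two self-dual varieties}
\mbox{}

For $n=3$ and $n=5$ we use a homogeneous variety $S\subset\PP^{3n}$ of dimension $2n$.

For $n=3$, the coordinates are the entries of a skew matrix $M=(x_{ij})$, and $S$ is the Grassmannian $G(2,5)$. It is homogeneous under $G=SL(5)$, and its ideal is given by
\begin{equation}\label{eq:gr}
\Pf_i(M)=0\qquad(1\leq i\leq5).
\end{equation}
For $n=5$, the coordinates are $x_0,x_{ij},y_i$, and $S$ is the spinor tenfold. It is homogeneous under $G=\mathrm{Spin}(10)$, and its ideal is given by
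\begin{equation}\label{eq:spin}
x_0y_i=\Pf_i(M),\qquad\sum_j(-1)^jx_{ij}y_j=0\qquad(1\leq i\leq5).
\end{equation}
We need the following classical facts; see \cite{ein,muk,kuz}, and \cite{ram} for the Cohen--Macaulay property.
\begin{enumerate}[label=\rm(S\arabic*)]
\item\label{S1} The degree of $S$ is $d=5$ for $n=3$, and $d=12$ for $n=5$. One has $\omega_S=\mathcal O_S(-(3n+1)/2)$, and the affine cone over $S$ is Gorenstein.
\item\label{S2} $S$ is simply connected and is paved by $3n+1$ Schubert cells. The map $H_j(S)\to H_j(\PP^{3n})$ is an isomorphism for $j\leq n-1$.
\item\label{S3} $G$ has two orbits on the set of hyperplanes. The closed one is the dual variety $S^\vee$, and in the dual coordinates it is defined by the same equations as $S$.
\item\label{S4} A hyperplane belonging to $S^\vee$ is tangent to $S$ exactly along a linear space, and its complement in $S$ is an affine space.
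\end{enumerate}
The signs implicit in \ref{S3} can be checked as follows for $n=5$. View $\C^{16}$ as the even exterior algebra of $\C^5$, so that $S$ is the closure of the set of points $\exp(a)$, $a\in\Lambda^2\C^5$. Contraction with $a$ is the transpose of multiplication by $a$, and its exponential belongs to $G$. Composing the linear form $x_0$ with this exponential gives the linear form whose coefficients are those of $\exp(a)$.

For a vector space $K$ of linear forms, let $S_K$ be its zero scheme on $S$. The equations $K$ fail to be transversal to $S$ at $x\in S_K$ exactly when some member of $\PP(K)$ is tangent to $S$ at $x$. Such a member lies in $S^\vee$.

\begin{lemma}\label{lem:betti}
A transversal linear section $Z$ of $S$ of dimension $n-1$ has $b_{n-1}(Z)=d$.
\end{lemma}

\begin{proof}
Let $\xi$ be a nonzero linear form. If $\xi\in S^\vee$, then $\chi(S\setminus\{\xi=0\})=1$ by \ref{S4}. Otherwise we claim that this number is $2$. By \ref{S3} we may take $\xi=x_{12}-x_{34}$. The torus $(\C^*)^5$ acts on $S$, the coordinates $x_0$, $x_{ij}$, $y_i$ having characters $1$, $\tau_i\tau_j$, $\prod_{j\neq i}\tau_j$. The subtorus $\tau_1\tau_2=\tau_3\tau_4$ preserves $\{\xi=0\}$, and no other coordinate has the same character on it as $x_{12}$ and $x_{34}$. So its fixed points off $\{\xi=0\}$ lie on the line where all other coordinates vanish. This line meets $S$ in the two points given by $x_{12}x_{34}=0$, and the claim follows.

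Now compute in two ways the Euler characteristic of
\[
\{(x,\xi)\in S\times\PP(K)\mid\xi(x)\neq0\}.
\]
The first projection has image $S\setminus S_K$, and its fibres are affine spaces. Using the second projection, we obtain
\[
\chi(S)-\chi(S_K)=2\dim K-\chi(\PP(K)\cap S^\vee).
\]
All transversal sections of a given dimension are diffeomorphic, so we may take $Z=S_K$ with $K$ general of dimension $n+1$. Then $\PP(K)\cap S^\vee$ consists of $d$ points, and
\[
\chi(Z)=(3n+1)-2(n+1)+d=d+n-1 .
\]
By \ref{S2}, the Lefschetz theorem and duality, the homology outside the middle dimension contributes $n-1$.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $\ell_1,\dots,\ell_n,h,g$ be linearly independent linear forms, and put
\[
V=S\cap\{\ell_1=\dots=\ell_n=0\}.
\]
Suppose that:
\begin{enumerate}[label=\rm(L\arabic*)]
\item\label{L1} $h$ is the only point of $S^\vee$ in $\PP\langle h,\ell_1,\dots,\ell_n\rangle$;
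\item\label{L2} the linear space $\Pi$ along which $\{h=0\}$ is tangent to $S$ meets $V$ in a single point $p$, and $g(p)\neq0$;
\item\label{L3} the function $h/g$ on $V$ has a singularity of type $A_{d-1}$ at $p$.
\end{enumerate}
Then $V,h,g$ satisfy \ref{V1}--\ref{V3}. For every $k\geq1$, the germ $(X_k,0)$ is not a complete intersection. It is canonical for $n=3$ and terminal for $n=5$.
\end{proposition}

\begin{proof}
By \ref{L1}, no nonzero combination of the $\ell_i$ is tangent to $S$. So $V$ is a transversal section, smooth of dimension $n$ and degree $d$. Condition \ref{V1} follows from \ref{S1}, \ref{S2} and the Lefschetz theorem, and \ref{V2} is Lemma~\ref{lem:betti}. Again by \ref{L1}, the singular points of $H$ lie in $\Pi\cap V$. So \ref{V3} follows from \ref{L2} and \ref{L3}.

The equations $\ell_1=\dots=\ell_n=0$ and $h=g^{k+1}$ define a smooth subvariety of $\C^{3n+1}$ of dimension $2n$. Inside it, $X_k$ is cut out by the restrictions of the quadrics \eqref{eq:gr} or \eqref{eq:spin}, which have order $\geq2$ at the origin. So $(X_k,0)$ has embedding dimension $2n$. A complete intersection of dimension $n$ and embedding dimension $2n$ is defined by $n$ equations of order $\geq2$, and therefore has multiplicity at least $2^n$. The multiplicity of $X_k$ is $5<2^3$ or $12<2^5$.

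Finally, \ref{S1} and adjunction give $\omega_H=\mathcal O_H(-(n-1)/2)$, and Lemma~\ref{lem:can} applies.
\end{proof}

In view of Theorem~\ref{thm:general}, it remains to exhibit the linear forms. Below, $\xi_{ij}$ denotes the coefficient of $x_{ij}$ in a linear form $\xi$.

\subsection{The family \texorpdfstring{$\mathcal G_k$}{Gk}}
\mbox{}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take $n=3$ and
\begin{gather*}
\ell_1=x_{14}-x_{23},\qquad\ell_2=x_{15}-x_{24},\qquad\ell_3=x_{25}-x_{34},\\
h=x_{35},\qquad g=x_{12}.
\end{gather*}
Then $X_k=\mathcal G_k$. We check the conditions of Proposition~\ref{prop:reduce}.

For $\xi=c_0h+c_1\ell_1+c_2\ell_2+c_3\ell_3$, three of the Pfaffians of $(\xi_{ij})$ are
\[
\Pf_5=-c_1^2,\qquad\Pf_3=-c_1c_3-c_2^2,\qquad\Pf_1=c_0c_2-c_3^2 .
\]
Their vanishing gives in turn $c_1=0$, $c_2=0$ and $c_3=0$. As $h\in S^\vee$, this proves \ref{L1}.

The chart $x_{12}=1$ of $S$ is an affine space with coordinates $x_{1j},x_{2j}$ for $j\geq3$, and on it
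\[
x_{34}=x_{13}x_{24}-x_{14}x_{23},\qquad h=x_{13}x_{25}-x_{15}x_{23}.
\]
So $\Pi$ is the plane on which all coordinates other than $x_{12},x_{14},x_{24}$ vanish. The equations $\ell_1=\ell_2=0$ leave only the origin $p$ of the chart. This proves \ref{L2}.

In this chart, $V$ is an affine space with coordinates $s=x_{13}$, $u=x_{14}=x_{23}$ and $v=x_{15}=x_{24}$, where $x_{25}=sv-u^2$. Hence
\[
h=s(sv-u^2)-uv=(s^2-u)(v+su+s^3)-s^5 .
\]
The two factors and $s$ are coordinates at $p$. So the singularity is of type $A_4$, which is \ref{L3}.
\end{proof}

\begin{remark}
The equations of $\mathcal G_k$ are weighted homogeneous, where $t,s,u,v,w,z$ have weights $5$, $5+k$, $5+2k$, $5+3k$, $5+4k$, $5+6k$. These links are therefore Seifert bundles of the kind studied in \cite{kol1}.
\end{remark}

\subsection{The family \texorpdfstring{$\mathcal S_k$}{Sk}}
\mbox{}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
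Take $n=5$ and
\begin{gather*}
\ell_1=x_{12}-x_{45},\qquad\ell_2=x_{13}-x_{24},\qquad\ell_3=x_{14}-x_{35},\\
\ell_4=x_{15}-y_5,\qquad\ell_5=x_{25}-y_2,\qquad h=y_1,\qquad g=x_0 .
\end{gather*}
With $t=x_0$ we have $X_k=\mathcal S_k$. We again check the conditions of Proposition~\ref{prop:reduce}.

Suppose that $\xi=c_0h+c_1\ell_1+\dots+c_5\ell_5$ lies in $S^\vee$. Its coefficient of $x_0$ is zero, its coefficients of $y_1,\dots,y_5$ are $c_0,-c_5,0,0,-c_4$, and
\[
(\xi_{ij})=\begin{pmatrix}c_1&c_2&c_3&c_4\\&0&-c_2&c_5\\&&0&-c_3\\&&&-c_1\end{pmatrix}.
\]
The first group of equations in \eqref{eq:spin}, for $i=5,2,3$, reads
\[
c_2^2=0,\qquad c_3^2-c_1c_2=0,\qquad c_1^2+c_3c_5+c_2c_4=0 .
\]
The second group, for $i=1,5$, reads
\[
c_4^2-c_1c_5=0,\qquad c_5^2+c_0c_4=0 .
\]
So $c_2,c_3,c_1,c_4,c_5$ vanish in turn. As $h\in S^\vee$, this proves \ref{L1}.

The chart $x_0=1$ of $S$ is the affine space of all skew matrices, and on it
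\[
h=x_{23}x_{45}-x_{24}x_{35}+x_{25}x_{34}.
\]
So $\Pi$ is the $\PP^4$ on which all coordinates other than $x_0,x_{12},x_{13},x_{14},x_{15}$ vanish. The equations $\ell_1=\dots=\ell_4=0$ leave only the origin $p$ of the chart. This proves \ref{L2}.

In this chart, $V$ is an affine space with coordinates
\[
u=x_{12}=x_{45},\quad w=x_{13}=x_{24},\quad v=x_{14}=x_{35},\quad z=x_{23},\quad s=x_{34}.
\]
Indeed, the equations $\ell_4=\ell_5=0$ say that
\[
x_{15}=us-w^2+vz,\qquad x_{25}=wu-v^2+s\,x_{15}.
\]
Substituting,
\begin{align*}
h&=zu-wv+s(wu-v^2)+s^2(us-w^2+vz)\\
&=(u+s^2v)(z+sw+s^3)-(w+sv)(v+s^2w)-s^5v .
\end{align*}
Put $\alpha=w+sv$, $\beta=v+s^2w$ and $\sigma=s^5/(1-s^3)$. Then $s^5v=\sigma(\beta-s^2\alpha)$, and so
\[
h=(u+s^2v)(z+sw+s^3)-(\alpha+\sigma)(\beta-s^2\sigma)-\frac{s^{12}}{(1-s^3)^2}.
\]
The four factors have linear parts $u,z,w,v$, so together with $s$ they are coordinates at $p$. The singularity is of type $A_{11}$, which is \ref{L3}.
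\end{proof}

\begin{remark}
We have identified the link of $\mathcal S_k$ only up to homeomorphism, and make no claim about its differentiable structure.
\end{remark}

\begin{remark}\label{rem:limit}
These two cones cannot give examples of large dimension. One has $b_{n+1}(S)=2$ and $b_{n-1}(S)=1$, so the link of the cone over $S$ has nonzero homology in dimension $n+1$. By Theorem~\ref{thm:hamm}, so does the link of any isolated singularity of dimension $\geq n+2$ cut out of this cone by a regular sequence. Examples of dimension $\geq7$, if they exist, must have a different source.
\end{remark}

\end{document}
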